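\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Uniqueness of minimizers of weighted least gradient problems with rough weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give conditions under which a minimizer $u$ of
\[\inf\left\{\int_\Omega a|Dv|:\ \ v\in BV(\Omega),\ \ v|_{\partial\Omega}=f\right\}\]
is the only one. If $u$ minimizes among Sobolev functions and $|\nabla u|\le Ca$, then uniqueness holds for a merely measurable weight $a$, with no assumption on the critical points of $u$. As a consequence, in every dimension, the magnitude of one current density determines a bounded measurable conductivity wherever the current is nonzero. If $a$ is positive and of class $C^s$, $0<s<2$, and boundary values are attained pointwise, then it suffices that $u\in W^{1,2/s}_{loc}$. The exponent $2/s$ is sharp for every $s$. We also prove a stability estimate.
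\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with connected Lipschitz boundary, and let $a\geq 0$. We are concerned with the weighted least gradient problem
\begin{equation}\label{LG}
\inf\left\{\int_\Omega a|Dv|:\ \ v\in BV(\Omega),\ \ v|_{\partial\Omega}=f\right\}.
\end{equation}
It appears in current density impedance imaging. A voltage $f$ applied to a body of conductivity $\sigma$ produces a potential $u$ with
\begin{equation}\label{cond}
\nabla\cdot\sigma\nabla u=0\ \ \hbox{in }\Omega,\qquad u|_{\partial\Omega}=f,
\end{equation}
and the magnitude $a=\sigma|\nabla u|$ of the current is accessible by magnetic resonance \cite{Joy}. Nachman, Tamasan and Timonov \cite{NTT} observed that $u$ minimizes (\ref{LG}). Thus uniqueness for (\ref{LG}) allows one to recover $u$, and then $\sigma$, from $(f,a)$.

Two kinds of uniqueness theorems are known. The first kind asks for a regular weight. Sternberg, Williams and Ziemer \cite{SWZ} treated $a\equiv1$. Jerrard, Moradifam and Nachman \cite{JMN} proved uniqueness for $a\in C^{1,1}$ bounded away from zero, and gave counterexamples with $a\in C^{1,\alpha}$ for each $\alpha<1$. The second kind asks for a regular minimizer. Following \cite{NTT,MNTs}, Moradifam, Nachman and Tamasan \cite{MNT} considered weights that are continuous outside certain inclusions. Their theorem gives uniqueness in $BV$ when there is a $C^1$ minimizer whose critical values form a nowhere dense set. The proof follows the level surfaces of the minimizers to the boundary, and it uses the continuity of both $a$ and $\nabla u$. It does not cover (\ref{cond}) with a general discontinuous $\sigma$.

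In this paper we remove the continuity of $a$, the continuity of $\nabla u$, and the condition on the critical values. We then determine exactly how much Sobolev regularity of one minimizer is needed when the weight lies between the two known regimes.

We turn to precise statements. Let $a\in L^q(\Omega)$ with $1<q\le\infty$, and let $r=q/(q-1)$. Assume that $f$ is the trace of some $u_f\in W^{1,r}(\Omega)$, and put
\[W_f=u_f+W^{1,r}_0(\Omega),\qquad E(v)=\int_\Omega a|\nabla v|\,dx,\qquad m=\inf_{W_f}E.\]
A \emph{minimizing sequence} is a sequence $v_k\in W_f$ with $E(v_k)\to m$. When $q=\infty$ and $r=1$, we give a meaning to (\ref{LG}) by duality, as in \cite{AB,MNT}. For $v\in L^1(\Omega)$ let
\[\int_\Omega|Dv|_a=\sup\left\{\int_\Omega v\,\nabla\cdot b\,dx:\ \supp b\subset\subset\Omega,\ |b|\le a\hbox{ a.e.},\ \nabla\cdot b\in L^\infty\right\}.\]
With $d(x)=\operatorname{dist}(x,\partial\Omega)$, the problem is
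\begin{equation}\label{relaxed}
\min\left\{\int_\Omega|Dv|_a:\ \ v\in L^1(\Omega),\ \ \lim_{\e\to0}\frac1\e\int_{\{d<\e\}}a|v-u_f|\,dx=0\right\}.
\end{equation}
The boundary condition holds whenever $v$ is $BV$ near $\partial\Omega$ with trace $f$. In \cite{MNT} fields with $\nabla\cdot b\in L^n$ are allowed. By Lemma \ref{duality} below, minimizers in that sense also solve (\ref{relaxed}).

\begin{definition}[Admissibility]\label{admis}
The pair $(f,a)$ is \emph{admissible} if there are a function $u$ and a compact set $S=\bar O_0\cup\Gamma\subset\bar\Omega$, possibly empty, with the following properties.

(i) $O_0$ is a union of finitely many Lipschitz domains (at most one if $n=2$) whose closures are disjoint subsets of $\Omega$ homeomorphic to a closed ball, and $a=0$ a.e.\ in $O_0$. The set $\Gamma$ is disjoint from $\bar O_0$ and $\Hd^{n-1}(\Gamma)=0$.

(ii) $u\in W_f$ and $E(u)=m$.

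(iii) For each compact $K\subset\bar\Omega\setminus S$ there is a constant $\kappa$ such that $|\nabla u|\le\kappa a$ a.e.\ in $K$. Moreover $\nabla u$ is essentially bounded near each point of $\Gamma$.
\end{definition}

The set $O_0$ represents insulators. Condition (iii) says that the conductivity $a/|\nabla u|$ is locally bounded below away from $S$. It may be infinite on an arbitrary measurable set, so nothing is required of perfect conductors. In particular (iii) holds if $u$ is Lipschitz and
\begin{equation}\label{lower}
\operatorname*{ess\,inf}_K a>0\quad\hbox{for every compact }K\subset\bar\Omega\setminus S.
\end{equation}

\begin{theorem}[Uniqueness]\label{main}
Let $(f,a)$ be admissible.

(a) Every minimizing sequence converges to $u$ in measure on the set $\{a|\nabla u|>0\}$.

(b) If (\ref{lower}) holds, every minimizing sequence converges to $u$ in measure on $\Omega\setminus S$.

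(c) If $q=\infty$, then $u$ solves (\ref{relaxed}). Every solution equals $u$ a.e.\ on $\{a|\nabla u|>0\}$, and a.e.\ on $\Omega\setminus S$ if (\ref{lower}) holds.
\end{theorem}

To compare with \cite[Theorem 1.1]{MNT}, take for $S$ the closure of the zero set of $a$. The $C^1$ minimizer assumed there satisfies (ii) by \cite[Lemma 2.1]{MNT}. So Theorem \ref{main} contains that result, with two provisos. The first is (\ref{lower}), which is implicit in the compactness argument of \cite{MNT}. The second is that $\Gamma$ be $\Hd^{n-1}$-null, whereas \cite{MNT} only asks for measure zero. Example \ref{exGamma} shows that Lebesgue measure zero is not enough.

For the inverse problem we obtain a complete answer.

\begin{corollary}\label{ident}
Let $\sigma,\tilde\sigma$ be measurable with $0<\sigma_0\le\sigma,\tilde\sigma\le\sigma_1<\infty$. Let $u,\tilde u\in H^1(\Omega)$ be the corresponding solutions of (\ref{cond}) with the same $f\in H^{1/2}(\partial\Omega)$. Put $a=\sigma|\nabla u|$ and $\tilde a=\tilde\sigma|\nabla\tilde u|$. If $a=\tilde a$, then $u=\tilde u$ in $\Omega$ and $\sigma=\tilde\sigma$ a.e.\ on $\{a>0\}$.
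\end{corollary}

No more can be said, since changing $\sigma$ on $\{a=0\}$ does not change the data.

Our second theorem shows that regularity of the weight can be traded for regularity of the minimizer. We write $C^s=C^{0,s}$ for $0<s\le1$ and $C^s=C^{1,s-1}$ for $1<s<2$. For continuous $a>0$, a function $w\in BV_{loc}(\Omega)$ has \emph{least gradient} if
\[\int_K a|Dw|\le\int_K a|D(w+\phi)|\]
whenever $\phi\in BV(\Omega)$ is supported in a compact set $K\subset\Omega$. As in \cite{JMN}, $w$ \emph{attains $f\in C(\partial\Omega)$ pointwise} if $\operatorname{ess\,sup}_{\Omega\cap B(x,\rho)}|w-f(x)|\to0$ as $\rho\to0$ for every $x\in\partial\Omega$.

\begin{theorem}[H\"older weights]\label{holder}
Let $0<s<2$ and $0<a\in C^s_{loc}(\Omega)$. Suppose that $u$ and $v$ have least gradient and attain $f$ and $g$ pointwise, and that
\[u\in W^{1,2/s}_{loc}(\Omega).\]
If $g\le f$ then $v\le u$ a.e., and if $g\ge f$ then $v\ge u$ a.e. In particular $u$ is the only function of least gradient that attains $f$ pointwise.
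\end{theorem}

The limit $s\to0$ corresponds to the Lipschitz case of Theorem \ref{main}. The limit $s\to2$ corresponds to \cite{JMN}, where no regularity of the minimizer is needed. The exponent $2/s$ cannot be lowered for any $s$ or $n$.

\begin{example}\label{exSharp}\rm
Let $0<s<2$, let $\Omega$ be the unit ball, and write $x=(x',y)\in\R^{n-1}\times\R$. Put $k(y)=|y|^{s/2}$, $\lambda(y)=\exp\big((n-1)\int_0^yk\big)$, and
\[u=\int_0^y\frac{dt}{k(t)}-\frac{|x'|^2}{2},\qquad J=\lambda(y)\big(-k(y)x',\,1\big),\qquad a=|J|=\lambda(y)\sqrt{1+|x'|^2|y|^s}.\]
Then $0<a\in C^s(\bar\Omega)$, and $u\in C(\bar\Omega)\cap W^{1,p}(\Omega)$ for every $p<2/s$. The field $J$ is continuous and divergence free, and $J=\lambda k\nabla u$ for $y\ne0$. Let $f=u|_{\partial\Omega}$. Every $w\in BV(\Omega)$ with trace $f$ satisfies
\[\int_\Omega a|Dw|\ge\int_\Omega J\cdot Dw=\int_{\partial\Omega}f\,J\cdot\nu\,d\Hd^{n-1},\]
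with equality for $w=u$. For small $\tau>0$ the set $D=\{y<0,\ u>-\tau\}$ is nonempty and compactly contained in $\Omega$. Define $v=-\tau$ in $D$ and $v=u$ elsewhere. Then
\[Dv=\chi_{\Omega\setminus D}\nabla u\,dx+\big(\tau-|x'|^2/2\big)_+\,e_n\,\Hd^{n-1}|_{\{y=0\}}.\]
On $\{y=0\}$ we have $J=e_n$ and $a=1$, so $J\cdot Dv=a|Dv|$. Hence $u$ and $v$ are distinct minimizers of (\ref{LG}) that agree near $\partial\Omega$.
\end{example}

The minimizers in the counterexamples of \cite{JMN} are all discontinuous. Example \ref{exSharp} shows that even a continuous minimizer need not be unique. Taking $s$ small, it also shows that ``Lipschitz'' in the sentence containing (\ref{lower}) cannot be replaced by ``$W^{1,p}$'' for any finite $p$. The next example concerns $\Gamma$.

\begin{example}\label{exGamma}\rm
Let $\Omega=(-1,1)\times(-2,2)$, $a=|x_2^2-1|$ and $f=x_1$. The divergence free field $(a,0)$ shows that $u=x_1$ is a minimizer. It is smooth and has no critical points, and $a$ vanishes only on two segments. But the function equal to $x_1^3$ for $|x_2|<1$ and to $x_1$ elsewhere has the same trace and the same energy, because it jumps only where $a=0$.
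\end{example}

Our method is also quantitative.

\begin{theorem}[Stability]\label{stab}
Let $n<q\le\infty$. Suppose that $u\in W_f$ satisfies $E(u)=m$ and $|\nabla u|\le\kappa a$ a.e.\ in $\Omega$. Then for all $v\in W_f$
\begin{equation}\label{stab1}
\int_\Omega|v-u|\,a|\nabla u|\,dx\le C(\Omega,q)\,\kappa\,\|a\|_{L^q}\sqrt{E(v)\,(E(v)-m)}.
\end{equation}
In the setting of Corollary \ref{ident}, if $a\in L^q(\Omega)$, then
\begin{equation}\label{stab2}
\int_\Omega|u-\tilde u|\,|\nabla u|^2dx+\|u-\tilde u\|_{L^3}^3\le C\|a-\tilde a\|_{L^2}^{1/2},
\end{equation}
where $C$ depends only on $\Omega,q,\sigma_0,\sigma_1,\|f\|_{H^{1/2}}$ and $\|a\|_{L^q}$.
\end{theorem}

Lopez and Moradifam \cite{LM} proved $\|u-\tilde u\|_{L^1}\le C\|a-\tilde a\|_{L^\infty}^{1/2}$ for $n=2,3$. They assume continuous conductivities, $C^1$ potentials, currents bounded away from zero, and geometric conditions on the level sets of $u$. Similar hypotheses are made in the recent extension \cite{MO}. Estimate (\ref{stab2}) gives their inequality in every dimension for measurable conductivities, as soon as $a$ is bounded above and below. Estimates for $\sigma$ itself, under a priori smoothness bounds, are found in \cite{MS,LM} and are not addressed here.

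Like \cite{MNT}, we start from a calibration; see also \cite{MNTi,Mo}. That a small excess of energy forces gradients to be nearly parallel was used in \cite{LM}. The new step replaces the analysis of level sets. We show that fields such as $\psi(v-u)\nabla u$ are curl free. They are then gradients of functions that vanish on $\partial\Omega$, and minimality forces them to be zero.

\section{Preliminaries}

Since $\partial\Omega$ is connected and Lipschitz, $\R^n\setminus\bar\Omega$ and $\R^n\setminus\Omega$ are connected. This plays no role in the first lemma. Its part (i) is the duality of \cite{MNTi}, and its part (ii) is a version with boundary values of the relaxation theorem of \cite{AB}.

\begin{lemma}\label{duality}
(i) There is $J\in L^q(\Omega;\R^n)$ with $|J|\le a$, $\nabla\cdot J=0$, and $\int_\Omega J\cdot\nabla v=m$ for all $v\in W_f$. Consequently
\begin{equation}\label{deficit}
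E(v)-m=\int_\Omega\big(a|\nabla v|-J\cdot\nabla v\big)\,dx,
\end{equation}
and $J\cdot\nabla u=a|\nabla u|$ a.e.\ if $u\in W_f$ and $E(u)=m$.

(ii) If $q=\infty$, the infimum in (\ref{relaxed}) equals $m$, and every solution of (\ref{relaxed}) is the $L^1$ limit of a minimizing sequence.
\end{lemma}
{\bf Proof:} The convex functional $\xi\mapsto\int a|\nabla u_f+\xi|$ is continuous on $L^r$. By the Fenchel--Rockafellar theorem \cite[Theorem III.4.1]{ET}, for $g\in L^\infty(\Omega)$,
\begin{equation}\label{FR}
\inf_{w\in W^{1,r}_0}\left\{E(u_f+w)-\int_\Omega gw\right\}=\max\left\{\int_\Omega b\cdot\nabla u_f:\ |b|\le a,\ -\nabla\cdot b=g\right\}
\end{equation}
whenever the left side is finite. The choice $g=0$ gives (i).

For (ii), let $\bar E$ be the lower semicontinuous envelope in $L^1(\Omega)$ of the convex functional equal to $E$ on $W_f$ and to $+\infty$ elsewhere. It coincides with the biconjugate, so (\ref{FR}) gives
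\[\bar E(v)=\sup\left\{\int_\Omega b\cdot\nabla u_f-\int_\Omega(v-u_f)\nabla\cdot b:\ \ |b|\le a,\ \nabla\cdot b\in L^\infty\right\}.\]
Let $v$ be a competitor in (\ref{relaxed}), let $b$ be as above, and put $\eta_\e=\min\{(2d/\e-1)_+,1\}$. Testing with $-\eta_\e b$ we get
\[\int_\Omega|Dv|_a\ge\int_\Omega\eta_\e\big(b\cdot\nabla u_f-(v-u_f)\nabla\cdot b\big)-\int_\Omega(v-u_f)\,b\cdot\nabla\eta_\e.\]
The last term tends to zero by the boundary condition. Hence $\int_\Omega|Dv|_a\ge\bar E(v)\ge m$. On the other hand $\int_\Omega|Dv|_a\le E(v)$ for $v\in W_f$. So the infimum is $m$, and every solution satisfies $\bar E(v)=m$. This proves (ii). \hfill$\Box$

\medskip

For $\xi,\xi'\in\R^n$ we denote by $\xi\wedge\xi'$ the array $(\xi_i\xi'_j-\xi_j\xi'_i)_{i<j}$, so that $|\xi\wedge\xi'|^2=|\xi|^2|\xi'|^2-(\xi\cdot\xi')^2$.

\begin{lemma}\label{angle}
At every point where $|J|\le a$ and $J\cdot\xi=a|\xi|$, we have for all $\xi'\in\R^n$
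\begin{equation}\label{pointwise}
a\,|\xi\wedge\xi'|^2\le2|\xi|^2|\xi'|\,\big(a|\xi'|-J\cdot\xi'\big).
\end{equation}
If $u,v\in W_f$, $E(u)=m$, and $|\nabla u|\le\kappa a$ a.e.\ in a measurable set $K\subset\Omega$, then
\begin{equation}\label{wedge}
\int_K|\nabla u\wedge\nabla v|\,dx\le\kappa\sqrt{2E(v)\,(E(v)-m)}.
\end{equation}
\end{lemma}
{\bf Proof:} We may assume $a>0$ and $\xi\ne0$. Then $J=a\nu$ with $\nu=\xi/|\xi|$, and (\ref{pointwise}) follows from
\[|\xi\wedge\xi'|^2=|\xi|^2(|\xi'|+\nu\cdot\xi')(|\xi'|-\nu\cdot\xi').\]
Therefore $|\nabla u\wedge\nabla v|^2\le2\kappa^2a|\nabla v|\,(a|\nabla v|-J\cdot\nabla v)$ a.e.\ in $K$. Now use the Cauchy--Schwarz inequality and (\ref{deficit}). \hfill$\Box$

\medskip

A field $\omega\in L^1_{loc}(U;\R^n)$ is \emph{closed} in the open set $U$ if $\int\omega\wedge\nabla\zeta=0$ for all $\zeta\in C_c^\infty(U)$. If $z\in W^{1,1}_{loc}$ and $\psi$ is Lipschitz, then $\int\nabla z\wedge\nabla(\psi\zeta)=0$, that is,
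\begin{equation}\label{curl}
\int\psi\nabla z\wedge\nabla\zeta\,dx=-\int\zeta\,\nabla z\wedge\nabla\psi\,dx.
\end{equation}
We need two standard facts about closed fields.

\begin{lemma}\label{remove}
Let $\Sigma$ be relatively closed in $U$ with $\Hd^\ell(\Sigma)=0$, and let $\omega\in L^1_{loc}(U;\R^n)$ be closed in $U\setminus\Sigma$. Suppose there is a measure $\mu$ such that $|\int\omega\wedge\nabla\zeta|\le\int|\nabla\zeta|\,d\mu$ for all $\zeta\in C_c^\infty(U)$, and $\mu(B(x,\rho))\le C\rho^{\ell+1}$ for small $\rho$, locally uniformly in $x\in\Sigma$. Then $\omega$ is closed in $U$.
\end{lemma}
{\bf Proof:} Fix $\zeta$. Cover $\Sigma\cap\supp\zeta$ by finitely many balls $B(x_j,\rho_j)$ centered on it, with $\rho_j<\e$ and $\sum\rho_j^\ell<\e$. Choose $\eta_j\in C_c^\infty(B(x_j,2\rho_j);[0,1])$ equal to $1$ on $B(x_j,\rho_j)$, with $|\nabla\eta_j|\le2/\rho_j$. Put $\eta=1-\prod(1-\eta_j)$. Since $(1-\eta)\zeta\in C_c^\infty(U\setminus\Sigma)$,
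\[\left|\int\omega\wedge\nabla\zeta\right|\le\int|\nabla(\eta\zeta)|\,d\mu\le C\sum_j\rho_j^{-1}\mu(B(x_j,2\rho_j))\le C\e.\]
Let $\e\to0$. \hfill$\Box$

\begin{lemma}\label{exact}
Let $S=\bar O_0\cup\Gamma$ be as in Definition \ref{admis}. Then $\R^n\setminus S$ is connected. If $\omega\in L^r(\R^n;\R^n)$ vanishes outside $\Omega$ and is closed in $\R^n\setminus\bar O_0$, then $\omega=\nabla w$ a.e.\ in $\Omega\setminus\bar O_0$ for some $w\in W^{1,r}_0(\Omega)$.
\end{lemma}
{\bf Proof:} Let $V$ be the complement of $\bar O_0$ in the sphere $\R^n\cup\{\infty\}$. If $O_0\neq\emptyset$, Alexander duality gives $\tilde H_i(V)\cong\tilde H^{n-1-i}(\bar O_0)$, which vanishes for $i=0,1$ by (i). So in all cases $V$ is connected and $H^1(V;\R)=0$. A relatively closed $\Hd^{n-1}$-null set does not disconnect a domain, and the first claim follows.

Near each point of $V$, including $\infty$, the field $\omega$ has a $W^{1,r}$ primitive, unique up to a constant. Since $H^1(V;\R)=0$, the constants can be chosen to give a primitive $w$ on all of $V$. It is constant on the connected set $\R^n\setminus\bar\Omega$, and we take this constant to be zero. As $\nabla w\in L^r$ and $\partial O_0$ is Lipschitz, $w$ extends across $O_0$ to a function in $W^{1,r}(\R^n)$. This function vanishes outside $\Omega$, so it lies in $W^{1,r}_0(\Omega)$. \hfill$\Box$

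\section{Uniqueness of minimizers}

This section contains the proofs of Theorem \ref{main} and Corollary \ref{ident}. Let $(f,a)$ be admissible, let $J$ be given by Lemma \ref{duality}, and let $v_k$ be a minimizing sequence. Put $\phi_k=v_k-u$ and $\delta_k=E(v_k)-m$. Changing $v_k$ by at most $1/k$ in $W^{1,r}$, we may assume that $\phi_k\in C_c^\infty(\Omega)$.

\begin{proposition}\label{key}
We have $\int_\Omega\min\{|\phi_k|,1\}\,a|\nabla u|\,dx\to0$.
\end{proposition}
{\bf Proof:} Let $\psi_k=\min\{|\phi_k|,1\}$. It suffices to consider a subsequence along which $\psi_k$ converges weak-$*$ in $L^\infty(\Omega)$ to some $\psi$. Let $\omega=\psi\nabla u$ in $\Omega$ and $\omega=0$ outside.

The function $\psi_k$ is Lipschitz with compact support in $\Omega$, so (\ref{curl}) holds with $z=u$ and $\psi_k$ for every $\zeta\in C_c^\infty(\R^n)$. Moreover
\[|\nabla u\wedge\nabla\psi_k|\le|\nabla u\wedge\nabla\phi_k|=|\nabla u\wedge\nabla v_k|.\]
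Let $\zeta\in C_c^\infty(\R^n\setminus S)$, and let $\kappa$ be the constant in (iii) for $K=\bar\Omega\cap\supp\zeta$. By (\ref{wedge}),
\[\left|\int_\Omega\psi_k\nabla u\wedge\nabla\zeta\right|\le\|\zeta\|_{L^\infty}\,\kappa\sqrt{2(m+\delta_k)\delta_k}\longrightarrow0.\]
Thus $\omega$ is closed in $\R^n\setminus S$. Since $\omega$ is bounded near each point of $\Gamma$, Lemma \ref{remove} with $\ell=n-1$ and $\mu=|\omega|\,dx$ shows that it is closed in $\R^n\setminus\bar O_0$.

Let $w\in W^{1,r}_0(\Omega)$ be given by Lemma \ref{exact}. Since $\nabla\cdot J=0$ in $\Omega$ and $J=0$ a.e.\ in $\bar O_0$,
\[0=\int_\Omega J\cdot\nabla w=\int_\Omega\psi\,J\cdot\nabla u=\int_\Omega\psi\,a|\nabla u|=\lim_{k\to\infty}\int_\Omega\psi_k\,a|\nabla u|.\]
\hfill$\Box$

\medskip

The set where $\nabla u=0$ is reached by a truncation argument.

\begin{lemma}\label{trunc}
Fix $\e>0$ and let $g_k=\operatorname{sgn}(\phi_k)\min\{(|\phi_k|-\e)_+,1\}$. Then $\int_\Omega a|\nabla g_k|\,dx\to0$.
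\end{lemma}
{\bf Proof:} Let $A_k=\{\e<|\phi_k|<\e+1\}$, so that $\nabla g_k=\chi_{A_k}(\nabla v_k-\nabla u)$. From $\int_\Omega J\cdot\nabla g_k=0$ we get $\int_{A_k}J\cdot\nabla v_k=\int_{A_k}a|\nabla u|$. The integrand in (\ref{deficit}) is nonnegative, so
\[\int_\Omega a|\nabla g_k|\le\int_{A_k}a|\nabla v_k|+\int_{A_k}a|\nabla u|\le\delta_k+2\int_{A_k}a|\nabla u|.\]
The right side tends to zero by Proposition \ref{key}. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{main}:} Part (a) follows from Proposition \ref{key}. For (b), extend $g_k$ by zero to $\R^n$. By (\ref{lower}) and Lemma \ref{trunc}, $\nabla g_k\to0$ in $L^1_{loc}(\R^n\setminus S)$. Since $|g_k|\le1$, the sequence is precompact in $L^1_{loc}(\R^n\setminus S)$. Each limit point is constant on the connected set $\R^n\setminus S$ and vanishes outside $\Omega$. Hence $g_k\to0$ in measure on $\Omega\setminus S$, and (b) follows because $\e$ is arbitrary. Part (c) follows from (a), (b) and Lemma \ref{duality}(ii). \hfill$\Box$

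\medskip

{\bf Proof of Corollary \ref{ident}:} Take $q=r=2$. For $v\in W_f$,
\begin{equation}\label{potmin}
E(v)\ge\int_\Omega\sigma\nabla u\cdot\nabla v=\int_\Omega\sigma|\nabla u|^2=E(u).
\end{equation}
Also $|\nabla u|\le a/\sigma_0$, so $(f,a)$ is admissible with $S=\emptyset$. In the same way $E(\tilde u)=m$. Theorem \ref{main}(a), applied to the constant sequence $\tilde u$, gives $\tilde u=u$ a.e.\ on $\{a>0\}$. Hence $\nabla\tilde u=\nabla u$ and $\tilde\sigma=\sigma$ a.e.\ on that set. On $\{a=0\}$ both gradients vanish. Thus $\nabla\tilde u=\nabla u$ a.e.\ in $\Omega$, and $\tilde u=u$. \hfill$\Box$

\section{Uniqueness for H\"older weights}

We now prove Theorem \ref{holder}. Let $U\subset\subset\Omega$ be a Lipschitz domain. The function $u$ minimizes $\int_Ua|\nabla\cdot|$ in $u+W^{1,1}_0(U)$. Lemma \ref{duality}(i) provides a divergence free field $J$ in $U$ with $|J|\le a$ and $J\cdot\nabla u=a|\nabla u|$.

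For $w\in BV(U)$ let $(J,Dw)=\nabla\cdot(wJ)$ be the pairing of \cite{An}. Mollifying $w$ and using the continuity of $a$, we see that it is a measure with $|(J,Dw)|\le a|Dw|$. Its total mass is zero if $w$ has compact support. We call $w$ \emph{calibrated} if $(J,Dw)=a|Dw|$, that is,
\begin{equation}\label{calib}
\int_U\eta\,a|Dw|=-\int_Uw\,J\cdot\nabla\eta\,dx\qquad\hbox{for all }\eta\in C_c^\infty(U).
\end{equation}
Thus $u$ is calibrated, and every calibrated function has least gradient in $U$.

\begin{lemma}\label{lattice}
Constants and sums of calibrated functions are calibrated. If $w$ is calibrated, then so are $(w-t)_+$ and $\min\{w,t\}$ for every $t$, and so is $\chi_{\{w>t\}}$ for a.e.\ $t$.
\end{lemma}
{\bf Proof:} Let $\Delta(w)=a|Dw|-(J,Dw)$. This is a nonnegative measure, it vanishes for constant $w$, and it is subadditive in $w$. By the coarea formula, $\Delta(w)=\Delta((w-t)_+)+\Delta(\min\{w,t\})$ and $\Delta(w)=\int_\R\Delta(\chi_{\{w>t\}})\,dt$. \hfill$\Box$

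\medskip

The exponent $2/s$ enters only in the next proposition. For $s\le1$ the proof is a mollification estimate in the spirit of \cite{CET}. For $s>1$ it is a one-sided variant of the classical estimate of the tilt of a stationary surface by its height \cite{All}.

\begin{proposition}\label{closed}
Suppose that $z\in W^{1,2/s}(U)$ with $0\le z\le1$ and $\chi=\chi_F\in BV(U)$ are both calibrated. Then $\chi\nabla z$ is closed in $U$.
\end{proposition}
{\bf Proof:} By (\ref{curl}), $\chi\nabla z$ is closed in an open set $V\subset U$ provided there are locally Lipschitz functions $0\le\chi_\e\le1$ with $\chi_\e\to\chi$ a.e.\ in $V$ and
\begin{equation}\label{goal}
\int\eta\,|\nabla z\wedge\nabla\chi_\e|\,dx\longrightarrow0\qquad\hbox{for all }0\le\eta\in C_c^\infty(V).
\end{equation}
Below, constants may depend on $\eta$ but not on $\e$.

\medskip

Case I: $0<s\le1$. Take $V=U$ and let $\chi_\e=\chi*\rho_\e$ be a standard mollification. On $\supp\eta$ we have
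\[\|\chi_\e-\chi\|_{L^1}\le C\e,\qquad\|\nabla\chi_\e\|_{L^1}\le C,\qquad\|\nabla\chi_\e\|_{L^\infty}\le C/\e.\]
Using (\ref{calib}) for $\chi$, and $\eta a\in C^{0,s}$, we obtain
\[\int\eta\big(a|\nabla\chi_\e|-J\cdot\nabla\chi_\e\big)\le\int\big((\eta a)*\rho_\e-\eta a\big)|D\chi|+\int(\chi_\e-\chi)J\cdot\nabla\eta\le C\e^s.\]
Since $J\cdot\nabla z=a|\nabla z|$ a.e., (\ref{pointwise}) and the Cauchy--Schwarz inequality give
\[\left(\int\eta|\nabla z\wedge\nabla\chi_\e|\right)^2\le C\e^s\int\eta|\nabla z|^2|\nabla\chi_\e|.\]
By interpolation, $\|\nabla\chi_\e\|_{L^{1/(1-s)}}\le C\e^{-s}$ on $\supp\eta$. Splitting the last integral at the level $|\nabla z|=L$, we bound the right side by
\[CL^2\e^s+C\|\nabla z\|^2_{L^{2/s}(\{|\nabla z|>L\})}.\]
Letting $\e\to0$ and then $L\to\infty$ proves (\ref{goal}).

\medskip

Case II: $1<s<2$. We proceed in three steps.

\emph{Step 1: regularity of $F$.} By (\ref{calib}) with a cutoff function $\eta$,
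\begin{equation}\label{density}
|D\chi|(B(x,\rho))\le C\rho^{n-1}
\end{equation}
for small $\rho$, locally uniformly in $x\in U$. Since $\chi$ has least gradient and $a$ is positive and locally Lipschitz, it follows that
\[|D\chi|(B(x,\rho))\le|D\chi_G|(B(x,\rho))+C\rho^n\qquad\hbox{whenever }G\triangle F\subset\subset B(x,\rho).\]
For sets with this property, Tamanini's theorem \cite{T} states the following. The reduced boundary $M$ of $F$ is a $C^{1,\gamma}$ hypersurface for some $\gamma>0$. The set $\Sigma=\supp|D\chi|\setminus M$ is closed in $U$, is empty for $n\le7$, and has Hausdorff dimension at most $n-8$ otherwise. In particular $\Hd^{n-2}(\Sigma)=0$.

If $w$ has least gradient in $U$ and $\nu=dDw/d|Dw|$, then differentiating its energy along the deformations $x+tX(x)$ gives
\begin{equation}\label{firstvar}
\int\Big(a\,(\nabla\cdot X-\nu\cdot DX\,\nu)+\nabla a\cdot X\Big)|Dw|=0,\qquad X\in C^1_c(U;\R^n);
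\end{equation}
see \cite[Chapter 10]{G} for the change of variables. Taking $w=\chi$, we find that the weak mean curvature of $M$ is, up to sign, the normal component of $\nabla\log a$. This is H\"older continuous, so $M$ is $C^2$ by Schauder theory.

Let $V$ be a small ball around a point of $M$, and let $h\in C^2(\bar V)$ be the signed distance to $M$, with $F\cap V=\{h>0\}$ up to a null set. The equation of $M$ reads $\nabla\cdot(a\nabla h)=0$ on $M$. Along the normals to $M$, the vector $\nabla h$ is constant and $\Delta h$ is uniformly Lipschitz \cite[Lemma 14.17]{GT}. Since $a\in C^{1,s-1}$, we conclude that
\begin{equation}\label{almost}
|\nabla\cdot(a\nabla h)|\le C|h|^{s-1}\qquad\hbox{in }V.
\end{equation}

\emph{Step 2: proof of (\ref{goal}) in $V$.} The function $z\chi=(z+\chi-1)_+$ is calibrated by Lemma \ref{lattice}. In $V$ its derivative is $\chi\nabla z\,dx$ plus a jump part carried by $M$. We apply (\ref{firstvar}) to $w=z\chi$ with
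\[X=\eta^2\psi^2\nabla h,\qquad\psi=(\e-h)_+.\]
On $M$ we have $\nu=\nabla h$, so the integrand equals $\eta^2\psi^2\nabla\cdot(a\nabla h)=0$. Hence the jump part contributes nothing.

Where $\nabla z\ne0$, put $\nu=\nabla z/|\nabla z|$, $P=I-\nu\otimes\nu$, and $\theta=|P\nabla h|=|\nu\wedge\nabla h|$. Then (\ref{firstvar}) becomes
\begin{align*}
2\int_Fa\,\eta^2\psi\,\theta^2|\nabla z|={}&2\int_Fa\,\eta\,\psi^2\,(\nabla\eta\cdot P\nabla h)\,|\nabla z|\\
&+\int_F\eta^2\psi^2\big(\nabla\cdot(a\nabla h)-a\,\nu\cdot D^2h\,\nu\big)|\nabla z|.
\end{align*}
Since $D^2h\,\nabla h=0$, we have $|\nu\cdot D^2h\,\nu|\le C\theta^2$. Let $N_\e=\{0<h<\e\}\cap\supp\eta$. By (\ref{almost}),
\[\int_{N_\e}\eta^2\psi\,\theta^2|\nabla z|\le C\int_{N_\e}\psi^2\big(\eta\theta+\e^{s-1}+\eta^2\theta^2\big)|\nabla z|.\]
On $N_\e$ we have $\psi\le\e$, so for small $\e$ the third term on the right can be absorbed on the left. For the first term we use $C\psi^2\eta\theta\le\frac14\eta^2\psi\theta^2+C^2\e^3$. Since $\e^3\le\e^{s+1}$, and $\psi\ge\e/2$ on $N_{\e/2}$, we arrive at
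\[\int_{N_{\e/2}}\eta^2\theta^2|\nabla z|\le C\e^s\int_{N_\e}|\nabla z|.\]
Now take $\chi_\e=\min\{2h_+/\e,1\}$. By the Cauchy--Schwarz and H\"older inequalities, and since $|N_\e|\le C\e$,
\[\int\eta|\nabla z\wedge\nabla\chi_\e|=\frac2\e\int_{N_{\e/2}}\eta\,\theta|\nabla z|\le C\e^{\frac s2-1}\int_{N_\e}|\nabla z|\le C\|\nabla z\|_{L^{2/s}(N_\e)}\longrightarrow0.\]

\emph{Step 3: the singular set.} By Step 2, $\chi\nabla z$ is closed near each point of $M$. It is also closed off $\supp|D\chi|$, where $\chi$ is locally constant. So it is closed in $U\setminus\Sigma$. For smooth $z$ we have $\int\chi\nabla z\wedge\nabla\zeta=-\int z\,D\chi\wedge\nabla\zeta$. Mollifying our $z$ and using $0\le z\le1$, we get
\[\left|\int\chi\nabla z\wedge\nabla\zeta\right|\le\int|\nabla\zeta|\,|D\chi|\qquad\hbox{for all }\zeta\in C_c^\infty(U).\]
In view of (\ref{density}), Lemma \ref{remove} applies with $\ell=n-2$ and $\mu=|D\chi|$. \hfill$\Box$

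\medskip

{\bf Proof of Theorem \ref{holder}:} Changing all signs exchanges the two assertions, so suppose that $g\le f$. Fix $\e>0$ and let $v_0=v-\e$. Since the boundary values are attained pointwise, $v_0\le u$ a.e.\ outside a compact set $K\subset\Omega$. It suffices to prove that $v_1=\max\{u,v_0\}$ equals $u$. Choose $U\supset K$ and $J$ as above.

Recall that $|Dv_1|+|D\min\{u,v_0\}|\le|Du|+|Dv_0|$. The function $\min\{u,v_0\}$ agrees outside $K$ with $v_0$, which has least gradient. Also $v_1=u$ outside $K$. Therefore
\begin{equation}\label{v1}
\int_Ua|Dv_1|\le\int_Ua|\nabla u|=\int_U(J,Du)=\int_U(J,Dv_1),
\end{equation}
and $v_1$ is calibrated.

Let $t$ be such that $\chi=\chi_{\{v_1>t\}}$ is calibrated, and let $z=\min\{(u-t+1)_+,1\}$. By Lemma \ref{lattice} and Proposition \ref{closed}, the field
\[\chi\nabla z=\chi_{A_t}\nabla u,\qquad A_t=\{t-1<u<t<v_1\},\]
is closed in $U$. It vanishes outside $K$, so its extension by zero is closed in $\R^n$ and equals $\nabla w$ for some $w\in W^{1,1}_{loc}(\R^n)$. The connected set $\R^n\setminus\Omega$ lies in one component of $\R^n\setminus K$, and we normalize $w$ to vanish on that component. Then $w$ has compact support in $\Omega$, and
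\[\nabla(u-w)=(1-\chi_{A_t})\nabla u.\]
Since $u$ has least gradient and $a>0$, it follows that $\nabla u=0$ a.e.\ in $A_t$.

This holds for a countable dense set of values $t$, and the corresponding sets $A_t$ cover $\{u<v_1\}$. So with $\phi=v_1-u$ we have $\nabla u=0$ a.e.\ on $\{\phi\ne0\}$. The absolutely continuous part of $D\phi$ vanishes a.e.\ on $\{\phi=0\}$. Thus the measures $\nabla u\,dx$ and $D\phi$ are mutually singular, and $|Dv_1|=|\nabla u|\,dx+|D\phi|$. Now (\ref{v1}) gives $D\phi=0$ in $U$. As $\phi$ vanishes outside $K$, we conclude that $\phi=0$. \hfill$\Box$

\section{Stability}

To prove Theorem \ref{stab} we replace the weak limit in Proposition \ref{key} by an estimate for the Hodge decomposition.

\medskip

{\bf Proof of Theorem \ref{stab}:} By density and Fatou's lemma we may assume in (\ref{stab1}) that $\phi=v-u\in C_c^\infty(\Omega)$. Let $\omega=|\phi|\nabla u$, extended by zero. By (\ref{curl}), the distributions $\partial_i\omega_j-\partial_j\omega_i$ are integrable functions bounded pointwise by $|\nabla u\wedge\nabla v|$. Let $\Phi$ be the fundamental solution of the Laplacian. Then $\omega=\nabla w+R$, where
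\[w=\sum_i\partial_i\Phi*\omega_i,\qquad R_j=\sum_i\partial_i\Phi*(\partial_i\omega_j-\partial_j\omega_i).\]
Fix a ball $B\supset\bar\Omega$. Since $q>n$, we have $r<n/(n-1)$ and $\nabla\Phi\in L^r_{loc}$. Hence
\[\|R\|_{L^r(B)}\le C\|\nabla u\wedge\nabla v\|_{L^1(\Omega)}.\]
In the connected Lipschitz domain $B\setminus\bar\Omega$ we have $\nabla w=-R$. By the Poincar\'e inequality and the extension theorem, there is $\tilde w\in W^{1,r}(B)$ equal to $w$ on $B\setminus\bar\Omega$, with $\|\nabla\tilde w\|_{L^r(B)}\le C\|R\|_{L^r(B)}$. Then $w-\tilde w\in W^{1,r}_0(\Omega)$. With $J$ from Lemma \ref{duality},
\[\int_\Omega|\phi|\,a|\nabla u|=\int_\Omega J\cdot\omega=\int_\Omega J\cdot(R+\nabla\tilde w)\le C\|a\|_{L^q}\|\nabla u\wedge\nabla v\|_{L^1}.\]
Together with (\ref{wedge}), this proves (\ref{stab1}).

For (\ref{stab2}), note that $\sigma\nabla u\in L^q$, so (\ref{potmin}) holds for all $v\in W_f$. Also $\tilde u\in W_f$, because $r<2$. The analogue of (\ref{potmin}) for $\tilde u$ gives $\int\tilde a|\nabla\tilde u|\le\int\tilde a|\nabla u|$. Therefore
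\[E(\tilde u)-m\le\int_\Omega(a-\tilde a)\big(|\nabla\tilde u|-|\nabla u|\big)\le C\|a-\tilde a\|_{L^2}.\]
Since $E(\tilde u)\le C$, estimate (\ref{stab1}) with $\kappa=1/\sigma_0$ bounds the first term of (\ref{stab2}).

Finally let $\phi=\tilde u-u$, and test the equation for $\tilde u$ with $\int_0^\phi\min\{|t|,L\}\,dt\in H^1_0(\Omega)$. The Cauchy--Schwarz inequality yields
\[\int_\Omega\tilde\sigma\min\{|\phi|,L\}\,|\nabla\phi|^2\le\int_\Omega\tilde\sigma\,|\phi|\,|\nabla u|^2.\]
Apply the Poincar\'e inequality to $\int_0^{|\phi|}\min\{t,L\}^{1/2}dt$ and let $L\to\infty$. This gives $\|\phi\|_{L^3}^3\le C\int_\Omega|\phi||\nabla u|^2$ and completes the proof. \hfill$\Box$

\medskip

The square root in (\ref{stab1}) is optimal. For $a\equiv1$, $u=x_1$ and $v=u+\e\phi$ with $0\ne\phi\in C_c^\infty(\Omega)$, the left side is of order $\e$, while $E(v)-m=O(\e^2)$.

\end{document}
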